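\documentclass[10pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{\textbf{Full residual finiteness growths of nilpotent groups by elementary means}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bou-Rabee and Studenmund showed that each terraced filtration of a finitely generated nilpotent group gives a polynomial upper bound on its full residual finiteness growth. We give a short, self-contained proof. It applies one estimate, obtained from the binomial theorem in a group ring, to one quotient for each step of the filtration. No Lie theory, distortion theorem or collection formula is needed. We also reprove their exact formula for groups whose center is virtually the last term of the lower central series, and their comparison with word growth.
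\end{abstract}

{\small\noindent\textbf{keywords:} \emph{nilpotent group, full residual finiteness, residual girth, group ring.}}

\section*{Introduction}

Let $G$ be a finitely generated residually finite group, and let $B(n)$ be the ball of radius $n$ in a word metric on $G$. Write $\Phi_G(n)$ for the smallest order of a quotient of $G$ into which $B(n)$ injects. We write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some $C$ and all $n\geq 1$, and $f\approx g$ if $f\preceq g\preceq f$. The class of $\Phi_G$ under $\approx$ is the \emph{full residual finiteness growth} of $G$.

This note gives new proofs of the three theorems of Bou-Rabee and Studenmund \cite{BS} on this invariant for nilpotent groups. Below, $Z(G)$ is the center, $\gamma_i(G)$ is the lower central series, and $\dim(G)$ is the Hirsch length. Torsion is allowed throughout. The first theorem is an exact computation.

\begin{introtheorem}[\cite{BS}]\label{thm:exact}
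If $G$ is finitely generated and nilpotent of class $c$, and $\gamma_c(G)$ has finite index in $Z(G)$, then $\Phi_G(n)\approx n^{c\dim(G)}$.
\end{introtheorem}

For other groups the exponent can be smaller. The main theorem lowers it using normal subgroups that avoid the lower central series.

\begin{introtheorem}[\cite{BS}]\label{thm:main}
Let $G$ be finitely generated and nilpotent of class $c$. If $1=H_0\le H_1\le\dots\le H_{c-1}$ are normal subgroups of $G$ with $H_i\cap\gamma_{i+1}(G)=1$ for each $i$, then
\[
\Phi_G(n)\preceq n^{c\dim(G)-\sum_{i=1}^{c-1}\dim(H_i)}.
\]
\end{introtheorem}

\noindent
In \cite{BS} this is stated for \emph{terraced filtrations}, in which each $H_i$ is also maximal among normal subgroups meeting $\gamma_{i+1}(G)$ trivially. We will not need maximality.

The last theorem concerns the word growth $w_G(n)=|B(n)|$.

\begin{introtheorem}[\cite{BS}]\label{thm:word}
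A finitely generated nilpotent group $G$ satisfies $\Phi_G\approx w_G$ exactly when it is virtually abelian.
\end{introtheorem}

For Theorem \ref{thm:main} we use, as \cite{BS} does, a product of power subgroups of the $H_i$. The difficulty is to show that this product contains no short nontrivial element. In \cite{BS} such an element is moved into the center by commutators and estimated there. That argument uses the Malcev completion, distortion results of Osin \cite{Osin} and Pittet \cite{Pittet}, and the Hall--Petresco formula. We instead project the element to the groups
\[
G_k=G/H_{k-1}\gamma_{k+1}(G),\qquad k=c,\dots,1,
\]
where $H_c=G$. The group $G_k$ has class at most $k$ and contains a copy of $H_k/H_{k-1}$. So it is enough to know that, in class at most $k$, the subgroup generated by $(Mn^k)$th powers meets $B(n)$ trivially for a suitable constant $M$. This is Lemma \ref{lem:powers}, which we prove by expanding two products in a group ring.

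The note is arranged as follows. In \S\ref{sec:background} we prove the lemmas. In \S\ref{sec:basic} we prove Theorems \ref{thm:word} and \ref{thm:exact}. In \S\ref{sec:general} we prove Theorem \ref{thm:main}. That proof depends only on \S\ref{sec:conventions} and \S\ref{sec:powers}.

We end with some history and attributions. The function $\Phi_G$ was introduced by Bou-Rabee and McReynolds \cite{BM} and is also called residual girth. Congruence quotients of unipotent matrix groups were used to quantify residual finiteness in \cite{B}. Cornulier \cite{C1}, \cite[\S3.2]{C2} observed that they give $\Phi_G(n)\preceq n^{c\dim(G)}$, and Lemma \ref{lem:powers} is a group ring form of that observation. For the analogous problem with non-normal subgroups, see \cite{C1,C2,DN}. Proposition \ref{prop:jennings} is a classical theorem of Jennings \cite{Jennings}; see also \cite{Hall}. We include a proof, which adapts the extension argument of Swan \cite{Swan}; compare Formanek \cite{Formanek}. Lemmas \ref{lem:index}, \ref{lem:commutators} and \ref{lem:short} are standard, and our lower bounds follow the commutator strategy of \cite{BS}. The contribution here is the reduction to the groups $G_k$ and its combination with the group ring estimate.

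\section{Background and preliminary lemmas}\label{sec:background}

\subsection{Conventions}\label{sec:conventions}

Generating sets are finite and symmetric, and $n$ is a positive integer. If $N$ is normal in $G$ and $N\cap B(2n)=\{1\}$, then $B(n)$ injects into $G/N$. Conversely, if $B(n)$ injects into $G/N$, then $N\cap B(n)=\{1\}$. Restricting quotient maps shows that $\Phi_K\preceq\Phi_G$ for a finitely generated subgroup $K\le G$, whatever the generating sets. In particular the growth of $\Phi_G$ does not depend on the generating set. Clearly $w_G\le\Phi_G$.

We use the following textbook facts about a finitely generated nilpotent group $G$; see \cite[Chapter 1]{Segal}. Its subgroups are finitely generated, so every central series has a refinement with cyclic factors. The number of infinite factors is $\dim(G)$, which is additive in extensions. We have $[\gamma_i(G),\gamma_j(G)]\le\gamma_{i+j}(G)$. Finally, $G$ has a torsion-free normal subgroup of finite index.

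\subsection{Power subgroups}\label{sec:powers}

Let $G^e$ be the subgroup generated by all $e$th powers in $G$. It is characteristic, and $G^{e'}\le G^e$ when $e$ divides $e'$.

\begin{lemma}\label{lem:index}
For each finitely generated nilpotent group $G$ there is a constant $C$ with $[G:G^e]\le Ce^{\dim(G)}$ for all $e\ge1$.
\end{lemma}

\begin{proof}
Project a series with cyclic factors to $G/G^e$. Each infinite factor becomes cyclic of order at most $e$, and the finite factors do not grow.
\end{proof}

Let $\Delta$ be the augmentation ideal of $\Q G$, spanned by the elements $g-1$. A reader who knows the next result may skip its proof.

\begin{proposition}[Jennings]\label{prop:jennings}
Let $G$ be finitely generated with $\gamma_{k+1}(G)=1$. If $g\in G$ and $g-1\in\Delta^{k+1}$, then $g$ has finite order.
\end{proposition}

\begin{proof}
Write $\gamma_i=\gamma_i(G)$. For $L\le G$ and $j\geq 0$, let $F_j(L)\subseteq\Q L$ be the span of the products
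\[
(a_1-1)\cdots(a_s-1),\qquad s\ge0,\quad a_i\in L\cap\gamma_{w_i},\quad w_1+\dots+w_s\ge j.
\]
Then $F_0(L)=\Q L$ and $F_i(L)F_j(L)\subseteq F_{i+j}(L)$, so these are ideals. Also $\Delta^{k+1}\subseteq F_{k+1}(G)$. Refine the lower central series to have cyclic factors. We show for each term $L$, by induction starting from $L=1$, that every $g\in L$ with $g-1\in F_{k+1}(L)$ has finite order. Let $K$ be the term below $L$, so that $\gamma_{w+1}\le K<L\le\gamma_w$ for some $w\geq 1$, and $L=K\langle t\rangle$ for some $t$.

We may assume $g\in K$. If $L/K$ is finite, replace $g$ by a positive power. Otherwise take a homomorphism $\varphi\colon L\to\Z$ with kernel $K$ and extend it linearly to $\Q L$. It vanishes on $(a-1)v(b-1)$ for $a,v,b\in L$, hence on all the products above with $s\ge2$. Those with $s=1$ and $w_1\ge k+1$ are zero. So $\varphi(g)=\varphi(g-1)=0$.

Let $V=\Q K/F_{k+1}(K)$, let $V_j$ be the image of $F_j(K)$, and let $K$ act on $V$ by left multiplication. We extend this action to $L$. Put $\sigma(v)=tvt^{-1}$. If $L/K$ is infinite, put $u=1$. If it has order $r$, then $t^r-1\in V_w$ is nilpotent, and we put $u=\sum_j\binom{1/r}{j}(t^r-1)^j$, so that $u^r=t^r$. In both cases $u\in1+V_w$ and $\sigma(u)=u$. The invertible linear map $T(v)=\sigma(v)u$ satisfies $T(av)=\sigma(a)T(v)$ for $a\in K$, and $T^r(v)=t^rv$ in the finite case. These are the defining relations of $L$ over $K$, so we may let $t$ act as $T$.

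For $a\in K\cap\gamma_i$ we have $\sigma(a)-a=(\sigma(a)a^{-1}-1)a\in F_{i+w}(K)$. Changing one factor of a product at a time gives $(\sigma-1)V_j\subseteq V_{j+w}$, and hence $(T-1)V_j\subseteq V_{j+w}$. The operators with this last property for all $j$ form a group, which contains the images of $K$ and $t$, and so of $L$. Since $L\cap\gamma_i\le K$ for $i>w$, it follows that $(a-1)V_j\subseteq V_{j+i}$ for all $i,j$ and all $a\in L\cap\gamma_i$. Thus $F_{k+1}(L)$ annihilates $V$. Applying $g-1$ to $1\in V$ gives $g-1\in F_{k+1}(K)$, and the induction hypothesis applies.
\end{proof}

The following is the only length estimate needed for the upper bounds.

\begin{lemma}\label{lem:powers}
Let $G$ be generated by a finite set $X$, and suppose $\gamma_{k+1}(G)=1$, where $k\geq 1$. There is a positive integer $M$ such that
\[
B(n)\cap G^{Mn^k}=\{1\}\qquad\text{for all } n.
\]
\end{lemma}

\begin{proof}
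Let $R$ be the image of $\Z G$ in $\Q G/\Delta^{k+1}$. Suppose $g=x_1\cdots x_m$ with $x_i\in X$ and $m\le n$. Writing $x_i=1+(x_i-1)$ and expanding gives, in $R$,
\[
g-1=\sum_{j=1}^k\ \sum_{i_1<\dots<i_j}(x_{i_1}-1)\cdots(x_{i_j}-1).
\]
There are at most $kn^k$ terms, and they come from a fixed finite set. So the additive group of $R$ is finitely generated. It lies in a rational vector space, so it has a $\Z$-basis. Moreover, there is a positive integer $A$ such that, for all $n$ and all $g\in B(n)$, the coordinates of $g-1$ in this basis have absolute value less than $q=An^k$.

For any $h\in G$, the binomial theorem gives
\[
h^{k!q}=1+\sum_{j=1}^k\frac{k!\,q}{j}\binom{k!q-1}{j-1}(h-1)^j\in1+qR.
\]
Hence $G^{k!q}$ lies in the kernel of $G\to(R/qR)^\times$. If $g\in B(n)\cap G^{k!q}$, the coordinates of $g-1$ are therefore multiples of $q$ of absolute value less than $q$. So $g-1=0$ in $R$, and $g$ has finite order by Proposition \ref{prop:jennings}.

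Let $f$ be the index of a torsion-free normal subgroup of finite index in $G$. Then $G^f$ is torsion-free, and $M=k!Af$ works.
\end{proof}

Lemmas \ref{lem:index} and \ref{lem:powers} together give the basic bound.

\begin{corollary}\label{cor:basic}
If $G$ is finitely generated and nilpotent of class $c$, then $\Phi_G(n)\preceq n^{c\dim(G)}$.
\end{corollary}

\subsection{Commutators}

The two lemmas here are used only for lower bounds. Let $G$ be nilpotent of class $c$ and generated by a finite set $X$. Write $1=\zeta_0\le\zeta_1\le\dots\le\zeta_c=G$ for its upper central series. Commutators $[a,b]=a^{-1}b^{-1}ab$ are left-normed. For $\mathbf x=(x_1,\dots,x_{i-1})\in X^{i-1}$ put
\[
\theta_{\mathbf x}(g)=[g,x_1,\dots,x_{i-1}],
\]
which means $g$ when $i=1$. Any normal subgroup containing $g$ also contains $\theta_{\mathbf x}(g)$.

\begin{lemma}\label{lem:commutators}
The maps $\theta_{\mathbf x}$, for $\mathbf x\in X^{i-1}$, are homomorphisms $\zeta_i\to Z(G)$. The intersection of their kernels is $\zeta_{i-1}$.
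\end{lemma}

\begin{proof}
Let $j\ge2$. The identity $[ab,x]=b^{-1}[a,x]b\,[b,x]$ shows that $g\mapsto[g,x]$ induces a homomorphism $\zeta_j/\zeta_{j-1}\to\zeta_{j-1}/\zeta_{j-2}$. By the definition of $\zeta_{j-1}$, these homomorphisms have trivial common kernel as $x$ ranges over $X$. Compose them for $j=i,\dots,2$.
\end{proof}

\begin{lemma}\label{lem:short}
For each $z\in\gamma_c(G)$ there is a constant $C$ such that $z^a\in B(Cn)$ whenever $|a|\le n^c$.
\end{lemma}

\begin{proof}
The group $\gamma_c(G)$ is central and is generated by the commutators $[g_1,\dots,g_c]$, which are multiplicative in each entry. So we may assume $z=[g_1,\dots,g_c]$ and $a\ge0$. Write $a=\sum_{j=0}^{c-1}a_jn^j$ with $0\le a_j\le n$. Then
\[
z^{a_jn^j}=[g_1^{a_j},g_2^n,\dots,g_{j+1}^n,g_{j+2},\dots,g_c],
\]
and each of these $c$ elements has length $O(n)$.
\end{proof}

\section{Two basic cases}\label{sec:basic}

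\subsection{Virtually abelian groups}

Recall that a subgroup of finite index is undistorted and has the same word growth as the whole group.

\begin{proof}[Proof of Theorem \ref{thm:word}]
Suppose $A\cong\Z^d$ is normal of finite index in $G$. For a suitable integer $C$, the normal subgroup $A^{Cn}$ meets $B(2n)$ trivially. Its index is $[G:A](Cn)^d$, so $\Phi_G\preceq n^d\approx w_G\le\Phi_G$.

Conversely, suppose $\Phi_G\preceq w_G$ and $G$ is not virtually abelian. Both conditions pass to subgroups of finite index, so we may assume $G$ is torsion-free of class $c\ge2$. Lemma \ref{lem:commutators} with $i=c$ gives a nontrivial homomorphism $\theta=\theta_{\mathbf x}\colon G\to\gamma_c(G)$. Its image is free abelian. Choose a nonzero homomorphism $\lambda\colon\theta(G)\to\Z$, and choose $y\in G$ with $\lambda\theta(y)>2\max_{x\in X}|\lambda\theta(x)|$.

We claim that, for a constant $C\ge2$, the elements $y^{nj}b$ with $0\le j<n$ and $b\in B(n)$ are distinct modulo every normal subgroup $N$ with $N\cap B(Cn)=\{1\}$. Suppose $y^{nj}b\equiv y^{nj'}b'$. Then $g=y^{n(j-j')}bb'^{-1}$ lies in $N$, and so does
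\[
\theta(g)=\theta(y)^{n(j-j')}\theta(bb'^{-1}).
\]
The first factor has length $O(n)$ by Lemma \ref{lem:short}, since $c\geq 2$. The second is a product of at most $2n$ elements of $\theta(X)$. Hence $\theta(g)=1$ if $C$ is large enough. Applying $\lambda$ gives $j=j'$, by the choice of $y$. Then $bb'^{-1}\in N\cap B(2n)$, so $b=b'$.

The claim gives $n\,w_G(n)\le\Phi_G(Cn)$. So there is an integer $D\ge2$ with $n\,w_G(n)\le D\,w_G(Dn)$ for all $n$. Iterating yields $w_G(D^j)\ge D^{j(j-3)/2}$ for all $j$. This is impossible, because $w_G\le\Phi_G$ is polynomially bounded by Corollary \ref{cor:basic}.
\end{proof}

\subsection{Groups with small center}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The upper bound is Corollary \ref{cor:basic}. For the lower bound, let $d_i=\dim(\zeta_i/\zeta_{i-1})$, and choose $y_{i1},\dots,y_{id_i}\in\zeta_i$ that are $\Z$-linearly independent modulo $\zeta_{i-1}$. Raise each of them to the power $[Z(G):\gamma_c(G)]$. By Lemma \ref{lem:commutators} we then have $\theta_{\mathbf x}(y_{ij})\in\gamma_c(G)$ for all $\mathbf x\in X^{i-1}$. Consider the $n^{c\dim(G)}$ products
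\[
p_cp_{c-1}\cdots p_1,\qquad p_i=\prod_{j=1}^{d_i}y_{ij}^{a_{ij}},\quad 0\le a_{ij}<n^c.
\]
Let $g$ and $h$ be two such products with different exponents, and let $i$ be the largest index at which the exponents differ. Then $g^{-1}h\in\zeta_i$, and $g^{-1}h\equiv\prod_jy_{ij}^{b_j}$ modulo $\zeta_{i-1}$, where $|b_j|<n^c$ and some $b_j\ne0$. By Lemma \ref{lem:commutators}, there is $\mathbf x\in X^{i-1}$ with
\[
1\ne\theta_{\mathbf x}(g^{-1}h)=\prod_j\theta_{\mathbf x}(y_{ij})^{b_j}.
\]
By Lemma \ref{lem:short}, this element lies in $B(Cn)$ for a constant $C$ independent of $g$, $h$ and $n$. So $g^{-1}h$ lies in no normal subgroup that meets $B(Cn)$ trivially. Therefore $\Phi_G(Cn)\ge n^{c\dim(G)}$.
\end{proof}

\section{The general upper bound}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $H_c=G$, so that $H_k\cap\gamma_{k+1}(G)=1$ for $1\le k\le c$. The group $G_k=G/H_{k-1}\gamma_{k+1}(G)$ has class at most $k$. Equip it with the image of the generating set of $G$. Taking a common multiple, choose one integer $M$ for which Lemma \ref{lem:powers} holds in every $G_k$, with parameter $k$. Define the normal subgroup
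\[
N=H_1^{Mn}H_2^{Mn^2}\cdots H_c^{Mn^c}.
\]

We first show that $N\cap B(n)=\{1\}$. The image of $N$ in $G_k$ lies in $G_k^{Mn^k}$: the factors $H_j^{Mn^j}$ with $j<k$ map trivially, and $Mn^k$ divides $Mn^j$ for $j\ge k$. By Lemma \ref{lem:powers}, an element $g\in N\cap B(n)$ is thus trivial in every $G_k$. If $g\in H_k$, it follows that
\[
g\in H_k\cap H_{k-1}\gamma_{k+1}(G)=H_{k-1}\bigl(H_k\cap\gamma_{k+1}(G)\bigr)=H_{k-1}.
\]
Descending from $H_c=G$ to $H_0=1$ gives $g=1$.

Next we bound the index. The group $H_kN/H_{k-1}N$ is a quotient of $H_k/H_{k-1}$ of exponent dividing $Mn^k$. By Lemma \ref{lem:index}, $[G:N]\le Cn^b$, where $C$ does not depend on $n$ and
\[
b=\sum_{k=1}^ck\bigl(\dim(H_k)-\dim(H_{k-1})\bigr)=c\dim(G)-\sum_{k=1}^{c-1}\dim(H_k).
\]
Replacing $n$ by $2n$, we obtain $\Phi_G(n)\le C(2n)^b$.
\end{proof}

We close by tracing the proof through an example from \cite{BS}. Let $G$ be the group of $5\times5$ upper unitriangular integer matrices, modulo the elementary matrices $e_{1,4}$ and $e_{1,5}$. It has class $3$ and dimension $8$, and $\gamma_3(G)=\langle e_{2,5}\rangle$. Take $H_1=1$ and $H_2=\langle e_{1,2},e_{1,3}\rangle$. A short element of $N=H_2^{Mn^2}G^{Mn^3}$ is trivial in $G_3=G/H_2$, so it lies in $H_2$. It is also trivial in $G_2=G/\gamma_3(G)$, into which $H_2$ injects, so it is the identity. The index of $N$ is $O(n^{2\cdot2+3\cdot6})$, which gives $\Phi_G(n)\preceq n^{22}$.

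\end{document}
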